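\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\xs}{\slashed{x}}
\newcommand{\ys}{\slashed{y}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\ds}{\slashed{\partial}}

\title{Linear super-BMS algebra and gauge-invariant gravitino charges\\ at spatial infinity in four spacetime dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known Hamiltonian realizations of angle-dependent supersymmetry at spatial infinity use an independent surface field. Their charges are not determined by the gravitino field strength, and in supergravity they close on a nonlinear algebra. We show that these features can be avoided. The leading field strength of the gravitino derives from a spinor potential on the sphere, which transforms as a homogeneous solution of the Dirac equation. This potential can replace the surface field in the action of the free Rarita-Schwinger theory. We prove that the resulting charges equal field-strength charges at future and at past null infinity, and so derive their antipodal matching. We then turn to interacting $N=1$ supergravity. We give boundary conditions, without any additional field, under which the canonical generators close on the linear super-BMS Lie superalgebra with infinitely many fermionic generators. The bracket of two supersymmetries is the supertranslation given by their pointwise product on the celestial sphere. A variant of the construction also contains the second fermionic family found in earlier work, with its central charge, and is still linear. That family is identified with local supersymmetries of order $1/r$.
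\end{abstract}

\section{Introduction}

The symmetry algebra of asymptotically flat gravity in four dimensions is the BMS algebra \cite{BMS}. It enlarges the translations to supertranslations, labelled by a function $\tau(\bk)$ on the celestial sphere. Its Ward identities reproduce the soft graviton theorem once past and future null infinity are matched antipodally \cite{Strominger}. The same algebra acts canonically on Cauchy data at spatial infinity, where the matching is encoded in parity conditions \cite{Troessaert,HT1,HT2}.

A graded extension with infinitely many fermionic generators was considered by Awada, Gibbons and Shaw \cite{AGS}. It reappeared at null infinity in connection with the soft gravitino theorem \cite{Lysov,AS,FSTZ} (see \cite{Prabhu2} for a different extension). The fermionic parameter is a spinor $e(\bk)$ with two real components, or equivalently a complex field of conformal weights $(-\frac12,0)$. The fermionic generators commute with the supertranslations, transform linearly under the Lorentz algebra, and obey
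\begin{equation}\label{sbms}
\{G_e,G_{e'}\}=P_\tau\,,\qquad \tau(\bk)=\frac i8\,e^T(\bk)\,e'(\bk)\,.
\end{equation}
We call this Lie superalgebra the linear super-BMS algebra.

At spatial infinity, its subalgebra with four supercharges was realized in supergravity by Henneaux, Matulich and Neogi \cite{HMN}. Fuentealba, Henneaux, Majumdar, Matulich and Neogi \cite{RS} then allowed a gradient of order $1/r$ in the free gravitino field. They found two infinite families of fermionic symmetries with a central charge, after adding an independent surface field $\omega$ to make the boosts canonical. In \cite{SQRT} the same authors extended the construction to supergravity and obtained square roots of all supertranslations. That algebra is nonlinear, since the brackets of boosts with supersymmetries contain products of charges. Fuentealba and Henneaux \cite{Simplify} removed these products by a redefinition of the generators. It yields a direct sum, in which the angle-dependent supersymmetries no longer square to supertranslations.

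Two questions remain. The first is whether the algebra \eqref{sbms} itself has a canonical realization at spatial infinity. The second is what the fermionic charges measure. In \cite{RS,SQRT} the linear part of the angle-dependent charges is $\omega$, and the second family of symmetries shifts $\omega$ without changing the gravitino field strength. These charges therefore cannot equal any expression built from the field strength at null infinity.

We answer both questions. As in \cite{RS}, we require a finite action that is stationary on the classical histories, and a finite, integrable generator for each symmetry. The results are the following.
\begin{itemize}
\item The $r^{-3}$ term of the gravitino field strength determines a spinor $\lambda$ on the sphere, which can serve as the conjugate of the gradient mode. No surface field is then needed.
\item In the free theory, the charges built from $\lambda$ equal field-strength charges at the past of future null infinity and at the future of past null infinity. Antipodal matching, which is a postulate in \cite{Lysov}, follows for these charges from a parity condition on the initial data.
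\item In interacting supergravity, the generators close on the linear super-BMS algebra. If the second fermionic family is included, one still gets a Lie superalgebra, now with a central charge. That family, whose origin was left open in \cite{SQRT}, consists of local supersymmetries of order $1/r$.
\end{itemize}

Several tools are borrowed. The spinor $\lambda$ is the analogue of the potential for the electric part of the Weyl tensor \cite{AH,BS}. The use of homogeneous solutions to relate spatial and null infinity follows the treatment of integer spins \cite{Herdegen,Troessaert}; see also \cite{Prabhu1,MVK}. We use Penrose's spin lowering \cite{PR}, and the surface term in our supergravity action is an instance of symplectic induction \cite{KKS}. Relaxing the fall-off by an improper gauge transformation is the idea of \cite{HT2,RS,SQRT}.

Section \ref{sec:standard} recalls the results of \cite{HMN} in a covariant notation. Section \ref{sec:free} treats the free field and Section \ref{sec:null} its matching with null infinity. Section \ref{sec:sugra} deals with supergravity, and Section \ref{sec:concl} concludes. The appendices contain our conventions and two applications of Kirchhoff's formula.

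\section{Standard asymptotic conditions}\label{sec:standard}

\subsection{Covariant description of the parameters}

Data on the slice $x^0=0$ that are homogeneous in $r$ determine homogeneous solutions of the wave or Dirac equation in the region $x^2>0$ of an auxiliary Minkowski space. We use this fact to describe the action of a Lorentz Killing vector $Y^a$. For a boost, $Y^0=\xi=b_ix^i$.

A supertranslation is given by an even function $T(\bn)$ and an odd function $W(\bn)$. We identify it with the odd solution $f(x)$ of degree one of
\begin{equation}
\Box f=0\,,\qquad f|_{x^0=0}=rW\,,\qquad \partial_0f|_{x^0=0}=-T\,,
\end{equation}
and set $\cL_Yf=Y^a\partial_af$. Translations are the linear functions.

Likewise, we identify a spinor $\epsilon(\bn)$ on the sphere with the solution of degree zero of $\ds\epsilon=0$ that it determines, and set
\begin{equation}\label{Lie}
\cL_Y\epsilon=Y^a\partial_a\epsilon+\tfrac14\partial_aY_b\,\gamma^{ab}\epsilon\,.
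\end{equation}
For a boost this reads $-\xi\gamma_0\gamma^m\partial_m\epsilon+\frac12\partial_j\xi\,\gamma^j\gamma_0\epsilon$ on the slice, as in \cite{RS}. The operator $\cL_Y$ preserves parity and maps constants to constants. Constant spinors are denoted $\epsilon_0$.

The pairing
\begin{equation}
\langle\epsilon,\lambda\rangle=\oint\epsilon^T\gamma_r\lambda
\end{equation}
is Lorentz invariant:
\begin{equation}\label{inv}
\langle\cL_Y\epsilon,\lambda\rangle+\langle\epsilon,\cL_Y\lambda\rangle=0\,.
\end{equation}
This is clear for rotations. For boosts, note that $\xs\lambda/(x^2)^2$ solves the Dirac equation, because $\ds\big(\xs/(x^2)^2\big)=0$ and $\gamma^a\xs\partial_a\lambda=2x^a\partial_a\lambda-\xs\ds\lambda=0$. The current $j^a=\epsilon^T\gamma_0\gamma^a\xs\lambda/(x^2)^2$ is thus conserved, and $\langle\epsilon,\lambda\rangle=\oint j^0$. Under a boost, $j^0$ changes by $\xi\partial_0j^0-j^i\partial_i\xi=-\partial_i(\xi j^i)$. The divergence of a vector field of degree $-2$ integrates to zero on the sphere, which proves \eqref{inv}.

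\subsection{Supergravity with four supercharges}

Let $z$ stand for the triad, its momentum and the gravitino, which we call $\mu_k$ when it has the standard decay. The boundary conditions of \cite{HMN} are
\begin{equation}\label{HMNbc}
g_{ij}=\delta_{ij}+\frac{\bar h_{ij}}{r}+\cO(r^{-2})\,,\quad
\pi^{ij}=\frac{\bar\pi^{ij}}{r^2}+\cO(r^{-3})\,,\quad
\mu_k=\frac{\bar\mu_k}{r^2}+\cO(r^{-3})\,.
\end{equation}
Here $\bar h_{ij}$ is even and $\bar\pi^{ij}$ is odd, up to a linearized diffeomorphism with parameters of order one, and $\bar h_{rA}=0$. The triad is symmetric to order $1/r$, and the Hamiltonian and momentum constraints decay as $r^{-5}$.

We use the following results of \cite{HMN}. The bulk kinetic term $K_0[z]$ is finite, and the action $S_0[z]$, which includes the ADM energy, has a well-defined variation. Lorentz transformations, supertranslations and supersymmetries with parameter $\epsilon_0+\cO(r^{-1})$ are canonical. On the constraint surface their generators reduce to surface integrals $M^0_Y$ and
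\begin{equation}\label{charges0}
P[f]=2\oint\big[T\bar h_{rr}+W(\bar\pi^{rr}-\bar\pi^A_A)\big]\,,\qquad
Q^0[\epsilon_0]=-i\epsilon_0^T\oint\gamma^{rm}\bar\mu_m\,.
\end{equation}
The non-zero brackets are
\begin{equation}\label{alg0}
\begin{aligned}
\{M^0_Y,M^0_{Y'}\}&=M^0_{[Y,Y']}\,,&\{M^0_Y,P[f]\}&=P[\cL_Yf]\,,\\
\{M^0_Y,Q^0[\epsilon_0]\}&=Q^0[\cL_Y\epsilon_0]\,,\qquad&
\{Q^0[\epsilon_0],Q^0[\epsilon_0']\}&=P\big[\tfrac i4\epsilon_0^T\gamma_0\xs\epsilon_0'\big]\,.
\end{aligned}
\end{equation}

In the free theory $z$ is just $\mu_k$. The kinetic term is $K_0=\frac i2\int d^3x\,\mu_k^T\gamma^{km}\dot\mu_m$, the constraint is $\cS=\gamma^{km}\partial_k\mu_m$, and the Poincar\'e generators are convergent bulk integrals \cite{RS}.

\subsection{A criterion for canonical generators}

We write $\doteq$ for equality up to a total time derivative. Let $K$ be a kinetic term with two-form $\Omega$, and let $X_p$ be a transformation linear in a parameter $p$. If $p$ is given an arbitrary time dependence, $\delta K\doteq\Omega(X_p,v)$, where $v$ is the velocity of the history. Since $G_{\dot p}\doteq-d_VG_p(v)$,
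\begin{equation}\label{crit}
\iota_{X_p}\Omega=-d_VG_p\qquad\Longleftrightarrow\qquad \delta K\doteq G_{\dot p}\quad\text{for all }p(t)\,.
\end{equation}
We shall read off all generators from \eqref{crit}. Their brackets are $\{G_p,G_{p'}\}=\delta_{p'}G_p$.

\section{The Rarita-Schwinger field without a surface field}\label{sec:free}

\subsection{Asymptotic conditions and a potential for the field strength}

We start from the fall-off of \cite{RS},
\begin{equation}\label{bc}
\psi_k=\partial_k\hat\chi+\mu_k\,,\qquad \mu_k=\frac{\bar\mu_k}{r^2}+\cO(r^{-3})\,,\qquad\cS=\cO(r^{-4})\,.
\end{equation}
Here $\hat\chi=\vartheta(r)\chi(\bn)$, and $\vartheta$ is a fixed cut-off that vanishes in the interior and equals one for large $r$. The field strength is $F_{jk}=\partial_j\psi_k-\partial_k\psi_j$.

We first solve the constraint at leading order. Let $\mu_k$ be homogeneous of degree $-2$ with $\cS=0$. By \eqref{constraint}, this means $\gamma_{[i}F_{jk]}=0$. Homogeneity gives
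\begin{equation}
a_k\equiv x^jF_{kj}=\mu_k+\partial_k(x^j\mu_j)\,,
\end{equation}
so the curl of $a_k$ is $F_{jk}$. It follows that
\begin{equation}
\partial_j(\xs a_k)-\partial_k(\xs a_j)=x^i\big(\gamma_iF_{jk}+\gamma_jF_{ki}+\gamma_kF_{ij}\big)=0\,.
\end{equation}
Since $\mathbb R^3\setminus\{0\}$ is simply connected, there is a spinor $\lambda$, unique up to a constant, such that
\begin{equation}\label{lambda}
\partial_k\lambda=\xs\,x^jF_{kj}\,.
\end{equation}
It depends only on the angles, because $x^ka_k=0$. With $y^a=x^a/x^2$ one has $a_k=\ys\partial_k\lambda$, and hence
\begin{equation}\label{decomp}
\frac{\bar\mu_k}{r^2}=-(\partial_k\ys)\lambda+\partial_k\eta=\frac{(2n_k\gamma_r-\gamma_k)\lambda}{r^2}+\partial_k\eta\,,
\end{equation}
where $\eta=\ys\lambda-x^j\mu_j$ has degree $-1$.

Conversely, take any $\lambda(\bn)$, extend it by the Dirac equation, and define in the region $x^2>0$
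\begin{equation}\label{homsol}
\psi^\lambda_a=\ys\,\partial_a\lambda\,.
\end{equation}
Using $\ds\ys=2/x^2$ and $\gamma^b\ys=2y^b-\ys\gamma^b$, one finds $\gamma^a\psi^\lambda_a=0$ and $\ds\psi^\lambda_a=0$. Thus \eqref{homsol} solves the Rarita-Schwinger equations $\gamma^aF_{ab}=0$. Its field strength $F_{ab}=\partial_a\ys\,\partial_b\lambda-\partial_b\ys\,\partial_a\lambda$ obeys
\begin{equation}\label{lambda4}
\partial_a\lambda=\xs\,x^bF_{ab}\,.
\end{equation}
So $\lambda$ modulo constants is exactly the gauge-invariant content of $\bar\mu_k$.

We complete \eqref{bc} by parity conditions:
\begin{equation}\label{parity}
\chi\ \text{is even}\,,\qquad\text{the }r^{-3}\text{ term of }F_{jk}\text{ is even}\,.
\end{equation}
By \eqref{lambda}, $\lambda$ is then odd up to a constant. We fix the constant by taking $\lambda$ odd.

Let $D=\gamma^{jk}x_j\partial_k$. On the unit sphere, \eqref{decomp} gives
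\begin{equation}\label{w}
w\equiv-\tfrac12\gamma_r\gamma^{rm}\bar\mu_m=\lambda-\tfrac12\gamma_rD\eta\,.
\end{equation}
For any even spinor $\epsilon(\bn)$ we define
\begin{equation}\label{Q}
Q[\epsilon]=2i\langle\epsilon,\lambda\rangle\,.
\end{equation}
Since $\oint D\eta=0$, one has $Q[\epsilon_0]=Q^0[\epsilon_0]$. Thus $Q$ extends the usual supercharge to angle-dependent parameters.

\subsection{Finiteness of the kinetic term and equations of motion}

Insert \eqref{bc} in the kinetic term and integrate by parts in a ball of radius $R$. Up to terms that vanish as $R\to\infty$,
\begin{equation}\label{Ksplit}
\frac i2\int d^3x\,\psi_k^T\gamma^{km}\dot\psi_m\doteq K_0[\mu]+i\int d^3x\,\dot{\hat\chi}^T\cS+2i\langle\dot\chi,w\rangle+\frac{iR}2\oint\chi^TD\dot\chi\,.
\end{equation}
The second term is absorbed in the multiplier by writing $\psi_0=\dot{\hat\chi}+\mu_0$, with $\mu_0=\cO(r^{-2})$. We subtract the last term, as in \cite{RS}. We also subtract the finite surface term that contains $\eta$. The Hamiltonian does not depend on $\chi$, so we are left with the finite expressions
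\begin{equation}\label{Sfree}
K=K_0[\mu]+Q[\dot\chi]\,,\qquad S=S_0[\mu]+\int dt\,Q[\dot\chi]\,.
\end{equation}

Variations of compact support give the Rarita-Schwinger equations. These imply $\dot\mu_k=\cO(r^{-3})$ and hence $\dot\lambda=0$, which is the equation obtained by varying $\chi$. The only surface term left in $\delta S$ is $2i\langle\dot\chi,\delta\lambda\rangle$, and it gives $\dot\chi=0$. The action is therefore stationary precisely on the solutions with time-independent $\chi$.

\subsection{Poincar\'e generators and asymptotic symmetry algebra}

We let $\mu_k$ transform as it does under the standard conditions. Translations change it at order $r^{-3}$ and leave $\lambda$ fixed. For a Lorentz transformation, up to a gradient and a multiple of $\xi\cS=\cO(r^{-3})$,
\begin{equation}\label{dmu}
\delta_Y\mu_k=Y^aF_{ak}+\tfrac14\partial_aY_b\,\gamma^{ab}\mu_k\,,\qquad F_{0k}=-\gamma_0\gamma^jF_{jk}\,.
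\end{equation}
At leading order, \eqref{dmu} differs by a gradient from the Lie derivative of the solution \eqref{homsol}. That Lie derivative is $\ys\partial_a(\cL_Y\lambda)$, since \eqref{homsol} is covariant. Gradients do not contribute to \eqref{lambda}. Hence \eqref{parity} is preserved and
\begin{equation}\label{dlambda}
\delta_Y\lambda=\cL_Y\lambda\,.
\end{equation}

We set $\delta_Y\chi=\cL_Y\chi$, and let translations act trivially on $\chi$. For time-dependent $Y$, equations \eqref{inv} and \eqref{dlambda} give $\delta K\doteq M^0_{\dot Y}+Q[\cL_{\dot Y}\chi]$. For the gauge transformation $\delta\chi=\epsilon$, $\delta\mu_k=0$, one has $\delta K=Q[\dot\epsilon]$. By \eqref{crit}, all these transformations are canonical, boosts included. The translation generators are unchanged, and the others are
\begin{equation}
M_Y=M^0_Y+Q[\cL_Y\chi]\,,\qquad G_\epsilon=Q[\epsilon]\,.
\end{equation}
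The $G_\epsilon$ commute with each other and with the translations, and $\{M_Y,G_\epsilon\}=G_{\cL_Y\epsilon}$.

Without sources, $Q[\epsilon_0]=-i\epsilon_0^T\int d^3x\,\cS$ vanishes weakly. The mean of $\chi$ is thus pure gauge and can be set to zero, after which $\chi$ and $\mu_k$ are both determined by $\psi_k$.

The constraint imposes no other condition on $\lambda$. To see this, take an odd $\lambda$ with $\oint\gamma_r\lambda=0$ and start from $\mu_k=-\vartheta(\partial_k\ys)\lambda$. Its constraint function has compact support and zero integral, so it equals $\partial_mV^m$ for some $V^m$ of compact support. The algebraic map $\mu_k\mapsto\gamma^{mk}\mu_k$ is invertible, and subtracting the preimage of $V^m$ gives an exact solution of the constraint with the same $\lambda$. Every non-constant even $\epsilon$ therefore defines an improper gauge symmetry.

\subsection{The second family of fermionic symmetries}\label{sec:second}

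One may instead keep the whole finite part of \eqref{Ksplit}. This replaces $\lambda$ by $w$ in \eqref{Q} and \eqref{Sfree}. In this subsection we work on the constraint surface.

A gauge transformation $\delta\mu_k=\partial_k\varepsilon$, with $\varepsilon=\bar\varepsilon(\bn)/r+\dots$, changes $K_0$ by a total derivative and shifts $w$ by
\begin{equation}\label{zeta}
\zeta=-\tfrac12\gamma_rD\bar\varepsilon\,.
\end{equation}
The operator $D$ is invertible on spinors of zero mean (Appendix \ref{app:conv}). So $\zeta$ is arbitrary, apart from the condition $\langle\epsilon_0,\zeta\rangle=0$ for all $\epsilon_0$. Since $\delta K\doteq-2i\langle\chi,\dot\zeta\rangle$, the transformation is now improper, with
\begin{equation}\label{R}
R_\zeta=-2i\langle\chi,\zeta\rangle\,,\qquad\{G_\epsilon,R_\zeta\}=2i\langle\epsilon,\zeta\rangle\,.
\end{equation}

The standard Lorentz variation of $w$ need not be $\cL_Yw$. However, $\langle\epsilon_0,w\rangle=\langle\epsilon_0,\lambda\rangle$ for all $\epsilon_0$, so \eqref{inv} and \eqref{dlambda} give $\langle\epsilon_0,\delta_Yw-\cL_Yw\rangle=0$. The mismatch can thus be cancelled by a field-dependent transformation \eqref{zeta}, and the previous subsection then applies with $w$ in place of $\lambda$.

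This argument does not need the parity conditions. Up to zero modes, it reproduces the two families and the central charge of \cite{RS}. The role of the surface field $\omega$ is played by $w$, which is a component of the gravitino.

The two versions differ in an important way. With the action \eqref{Sfree}, the function $\langle\chi,\zeta\rangle$ has no Hamiltonian vector field for odd $\zeta\neq0$. Indeed, testing $\iota_X\Omega=-d_V\langle\chi,\zeta\rangle$ on variations of compact support gives $\delta_X\mu_k=0$. Then $\delta_X\lambda=0$, and testing on variations of $\chi$ gives $\zeta=0$. The conjugate charges used in the decoupling of \cite{Simplify} are thus absent from the first version.

\section{Matching with null infinity}\label{sec:null}

\subsection{Parameters on the celestial sphere}

Let $q=(1,\bk)$ with $|\bk|=1$. The matrix $\Pi(\bk)=\frac12(1+\gamma_0\ks)$ is the orthogonal projector on $\ker\qs$, and
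\begin{equation}\label{Pi}
\Pi\qs=\qs\,,\qquad\Pi\gamma_0=\tfrac12\qs\,,\qquad\Pi(-\bk)=1-\Pi(\bk)\,.
\end{equation}
We call a smooth $e(\bk)$ with $\Pi e=e$ a celestial spinor. By the last identity, $g\mapsto2\Pi g$ is a bijection from odd spinors to celestial spinors. Its inverse takes the odd part.

Appendix \ref{app:K} shows that solutions of the wave equation of degree zero or one extend continuously to the light cone. In degree one, with the integrand evaluated at $x^0=0$, $r=1$,
\begin{equation}\label{cone}
f(q)=\frac1\pi\int_{\bk\cdot\bn>0}d^2n\,\big[f+(\bk\cdot\bn)\,\partial_0f\big]\,.
\end{equation}
It also shows that the hemispherical transform $(Hg)(\bk)=\frac1\pi\int_{\bk\cdot\bn>0}d^2n\,g(\bn)$ is a bijection on smooth odd functions, and that
\begin{equation}\label{tau}
f\longmapsto\tau(\bk)=-f(q)
\end{equation}
is a bijection from supertranslations to smooth functions on the sphere. The latter is the dictionary of \cite{Troessaert}.

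We need its fermionic counterpart. If $\epsilon$ is an even Dirac solution of degree zero, then $\xs\epsilon$ is odd, has degree one, and obeys $\Box(\xs\epsilon)=2\ds\epsilon+\xs\Box\epsilon=0$. On the slice,
\begin{equation}\label{d0}
\partial_0(\xs\epsilon)=\gamma_0(1+D)\epsilon\,.
\end{equation}
Insert this in \eqref{cone} and integrate $D$ by parts. There is no boundary term, since $\bk\cdot\bn$ vanishes on the equator, and $D(\bk\cdot\bn)=\bk\cdot\bn-\ks\gamma_r$. The result is
\begin{equation}\label{e}
e(\bk)\equiv\qs\,\epsilon(q)=2\Pi\,H[\gamma_r\epsilon]\,.
\end{equation}
Each factor on the right is a bijection. Hence \emph{the even spinors at spatial infinity correspond one-to-one to the celestial spinors}. Both dictionaries are Lorentz covariant, because they are restrictions to the cone.

For two even spinors, we define $\beta(\epsilon,\epsilon')$ to be the unique supertranslation such that
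\begin{equation}\label{beta}
\beta(\epsilon,\epsilon')=\tfrac i4\,\epsilon^T\gamma_0\xs\epsilon'\qquad\text{on the future light cone}\,.
\end{equation}
Since $\qs^T\qs=-2\gamma_0\qs$, the corresponding function \eqref{tau} is $\tau=\frac i8e^Te'$. So $\beta$ is the bracket \eqref{sbms}, written in the variables of spatial infinity. It is antisymmetric for anticommuting arguments, and the covariance of \eqref{beta} gives
\begin{equation}\label{betacov}
\cL_Y\beta(\epsilon,\epsilon')=\beta(\cL_Y\epsilon,\epsilon')+\beta(\epsilon,\cL_Y\epsilon')\,.
\end{equation}

In general $\beta$ is not local in $\bn$. If one argument is constant, however, the right-hand side of \eqref{beta} solves the wave equation and equals $\beta$ for all $x^2>0$. By \eqref{d0}, the data of $\beta(\epsilon,\epsilon_0)$ are then
\begin{equation}\label{TW}
T=\tfrac i4\big((1+D)\epsilon\big)^T\epsilon_0\,,\qquad W=\tfrac i4\,\epsilon^T\gamma_0\gamma_r\epsilon_0\,.
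\end{equation}

\subsection{Antipodal matching of the charges}

Consider a solution of the free equations whose initial data obey \eqref{bc} and \eqref{parity}. Define
\begin{equation}\label{Sigma}
\Sigma^\pm(u,\bk)=\lim_{r\to\infty}r^3\,\qs\,k^iF_{0i}\big(x^0=u\pm r,\ \bx=\pm r\bk\big)\,.
\end{equation}
These gauge-invariant quantities play the role that the Weyl scalar $\Psi_2^0$ plays for supermomentum. The spinor $\Sigma^+$ lives on future null infinity, at retarded time $u$ and in the direction $\bk$. The spinor $\Sigma^-$ lives on past null infinity, at advanced time $u$ and in the antipodal direction $-\bk$.

We now prove that \emph{the limits \eqref{Sigma} exist for $\mp u\geq1$, and that}
\begin{equation}\label{match}
\Sigma^+(-\infty,\bk)=\Sigma^-(+\infty,\bk)\,,\qquad Q[\epsilon]=-\frac i2\oint d^2k\;e^T(\bk)\,\Sigma^\pm(\mp\infty,\bk)\,.
\end{equation}

The first step reduces the problem to the wave equation. Set $\phi=\xs x^bF_{0b}$. By \eqref{Feq},
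\begin{equation}
\Box\phi=2\gamma^bF_{0b}+2x^b\ds F_{0b}+2\xs\,\partial^bF_{0b}+\xs x^b\Box F_{0b}=0\,.
\end{equation}
At the points appearing in \eqref{Sigma}, $\xs=\pm r\qs+u\gamma_0$. Then \eqref{Pi} gives $\Pi\phi=r(r\pm u/2)\,\qs k^iF_{0i}$, so that $\Sigma^\pm=\lim r\,\Pi\phi$.

Next we isolate the leading term. The Cauchy data of $\phi$ are determined by $F_{jk}$ and its first spatial derivatives. For the homogeneous solution \eqref{homsol}, $\phi=\partial_0\lambda$ by \eqref{lambda4}. Hence $\phi-\partial_0\lambda$ has initial value $\cO(r^{-2})$ and initial first derivatives $\cO(r^{-3})$. By Appendix \ref{app:K}, its contribution to $\Sigma^\pm$ exists and is $\cO(1/|u|)$.

It remains to evaluate $\partial_0\lambda$. For a celestial spinor $s$, consider
\begin{equation}\label{signrep}
\lambda(x)=\oint d^2k\;\mathrm{sign}(q\cdot x)\,s(\bk)\,.
\end{equation}
This is odd, has degree zero and is smooth for $x^2>0$. It solves the Dirac equation because $\qs s=0$. Its initial value is $2\pi H[s^{\rm odd}]$, so every odd $\lambda$ has this form for a unique $s$. Differentiating, we get
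\begin{equation}
r\,\partial_0\lambda=-2r\oint d^2k'\,\delta(\bk'\cdot\bx-x^0)\,s(\bk')\,,
\end{equation}
which is $-4\pi$ times the average of $s$ on the circle $\bk'\cdot\bx=x^0$. For both signs in \eqref{Sigma}, this circle is $\bk'\cdot\bk=1-|u|/r$, and it shrinks to $\bk$ as $r\to\infty$. Therefore
\begin{equation}\label{Sigmas}
\Sigma^\pm(u,\bk)=-4\pi s(\bk)+\cO(1/|u|)\qquad(u\to\mp\infty)\,.
\end{equation}
Finally, $H$ and $\Pi$ are symmetric, so \eqref{e} gives
\begin{equation}
\langle\epsilon,\lambda\rangle=2\pi\oint H[\gamma_r\epsilon]^Ts=\pi\oint e^Ts\,.
\end{equation}
Together with \eqref{Q} and \eqref{Sigmas}, this proves \eqref{match}.

\section{Supergravity}\label{sec:sugra}

\subsection{Supersymmetry variation of the potential}\label{sec:susyvar}

We return to the phase space \eqref{HMNbc} of the interacting theory. Let $\Phi$ be the even solution of degree one of $\Box\Phi=0$ with data $\Phi=\frac12r\bar h_{rr}$ and $\partial_0\Phi=\frac12(\bar\pi^{rr}-\bar\pi^A_A)$. Then
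\begin{equation}\label{PPhi}
P[f]=4\oint\big(T\Phi+W\partial_0\Phi\big)\,.
\end{equation}
The field
\begin{equation}\label{BS}
h^\Phi_{ab}=-2\Phi\,\partial_ay_b
\end{equation}
solves the linearized Einstein equations. Indeed, the gauge parameter $\Phi y_a-\frac12\log(x^2)\partial_a\Phi$ brings it to $-\log(x^2)\partial_a\partial_b\Phi$, which is transverse, traceless and annihilated by $\Box$. On the slice, \eqref{BS} has $h_{0i}=0$, $h_{rr}=2\Phi/r^2$ and $\pi^{ij}=2n^in^j\partial_0\Phi/r^2$, in agreement with the definition of $\Phi$.

We impose two conditions on $z$, in addition to those of \cite{HMN}.
\begin{itemize}
\item[(a)] The leading terms $(\bar h_{ij},\bar\pi^{ij})$ are those of \eqref{BS}, up to a linearized diffeomorphism with parameters of order one.
\item[(b)] One has $\cS=\cO(r^{-4})$, and the $r^{-3}$ term of $\partial_j\mu_k-\partial_k\mu_j$ is even.
\end{itemize}
Equation \eqref{BS} is the Beig-Schmidt form of the metric \cite{BS}, for which the asymptotic Weyl tensor on the hyperboloid is purely electric \cite{AH}. The boosted Kerr solutions obey (a). Both conditions will be dropped in Subsection \ref{sec:twofold}.

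The interaction terms in $\cS$ are $\cO(r^{-4})$, so $\lambda$ and $Q$ are defined as in Section \ref{sec:free}. In the Lorentz variations of $z$, the interaction terms carry at least one extra power of $1/r$. The leading terms thus transform as in the free theories, up to linearized diffeomorphisms with parameters of order one. Since \eqref{homsol} and \eqref{BS} are covariant, (a) and (b) are Lorentz invariant and \eqref{dlambda} still holds. Supertranslations and proper gauge transformations preserve (a) and (b), and change neither $\lambda$ nor $\Phi$.

A supersymmetry with parameter $\epsilon_0$ leaves $\bar h_{ij}$ and $\bar\pi^{ij}$ unchanged. At order $r^{-2}$ it acts on the gravitino through the linearized spin connection \cite{HMN},
\begin{equation}
\delta\mu_k=-\tfrac14\partial_ah_{bk}\,\gamma^{ab}\epsilon_0\,.
\end{equation}
A linearized diffeomorphism contributes a gradient to this expression. For \eqref{BS} we use $\partial_{[a}y_{b]}=0$ and $\partial^a\Phi\,\partial_ky_a=\partial_k(\Phi/x^2)$ to get
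\begin{equation}
\delta\mu_k=\tfrac12\partial_a\Phi\,\partial_ky_b\,\gamma^{ab}\epsilon_0=-(\partial_k\ys)\,\tfrac12\ds\Phi\,\epsilon_0+\partial_k\Big(\frac{\Phi\,\epsilon_0}{2x^2}\Big)\,.
\end{equation}
Comparison with \eqref{decomp} yields
\begin{equation}\label{susylambda}
\delta_{\epsilon_0}\lambda=\tfrac12\ds\Phi\,\epsilon_0\,.
\end{equation}
This is odd, so (b) is preserved.

On the unit sphere, $\gamma_r\ds\Phi=\gamma_0\gamma_r\partial_0\Phi+\Phi+D\Phi$. Integrating the last term by parts, we find
\begin{equation}
\delta_{\epsilon_0}Q[\epsilon]=i\langle\epsilon,\ds\Phi\,\epsilon_0\rangle=i\oint\Big[\Phi\,\big((1+D)\epsilon\big)^T\epsilon_0+\partial_0\Phi\;\epsilon^T\gamma_0\gamma_r\epsilon_0\Big]\,.
\end{equation}
By \eqref{TW} and \eqref{PPhi}, the right-hand side is $P[\beta(\epsilon,\epsilon_0)]$. We have thus shown that
\begin{equation}\label{key}
\begin{aligned}
Q[\epsilon_0]&=Q^0[\epsilon_0]\,,&\delta_{\epsilon_0}Q[\epsilon]&=P[\beta(\epsilon,\epsilon_0)]\,,\\
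\delta_YQ[\epsilon]&=-Q[\cL_Y\epsilon]\,,\qquad&\delta_fQ[\epsilon]&=0\,.
\end{aligned}
\end{equation}
The generators and their algebra will follow from \eqref{alg0}, \eqref{betacov} and \eqref{key}.

\subsection{Relaxed asymptotic conditions and action}

Let $U_\chi$ be the finite local supersymmetry with parameter $\hat\chi=\vartheta\chi$, where $\chi$ is even. It is the exponential of the infinitesimal transformation, a series in the anticommuting $\hat\chi$ whose terms are local. Our boundary conditions on the supergravity fields $Z$ are
\begin{equation}\label{dress}
Z=U_\chi\,z\,,\qquad\text{with $z$ obeying the conditions of \cite{HMN}, (a) and (b)}\,.
\end{equation}

The fall-off of $Z$ follows by power counting. Along the flow that defines $U_\chi$, the triad varies by terms of the form $\hat\chi\psi=\cO(r^{-1})$. Its momentum varies by such terms with one more derivative, connection, momentum or gravitino bilinear, so by $\cO(r^{-2})$. The gravitino varies by $\partial_k\hat\chi+\cO(r^{-2})$. Hence $Z$ is asymptotically flat, with
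\begin{equation}
g_{ij}=\delta_{ij}+\cO(r^{-1})\,,\qquad\pi^{ij}=\cO(r^{-2})\,,\qquad\psi_k=\partial_k\chi+\cO(r^{-2})\,.
\end{equation}
We show below that the mean of $\chi$ is pure gauge. Once it is set to zero, $\chi$ is read off from the leading term of $\psi_k$, and $z=U_\chi^{-1}Z$. So $(z,\chi)$ are coordinates on a space of ordinary supergravity fields, and no field has been added.

Local supersymmetry changes the Hamiltonian Lagrangian density by a divergence, provided the multipliers are transformed as well. The bulk action of $Z$ therefore equals that of $z$ up to surface terms, as in \eqref{Ksplit}. We choose the surface terms so that
\begin{equation}\label{Ssugra}
S=S_0[z]+\int dt\,B\,,\qquad K=K_0[z]+B\,,\qquad B=Q[\dot\chi]-\tfrac12P[\beta(\chi,\dot\chi)]\,.
\end{equation}
This action is finite. The multipliers in $S_0$ obey $N=1+\cO(r^{-1})$, $N^k=\cO(r^{-1})$ and $\mu_0=\cO(r^{-2})$.

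Variations of compact support give the supergravity equations for $z$, and hence for $Z$. These imply that $\bar h_{ij}$, $\bar\pi^{ij}$ and $\bar\mu_k$ are constant in time, and so are $Q$ and $P$. Varying $\lambda$ gives $\dot\chi=0$. When these equations hold, $\delta B=Q[\delta\dot\chi]-\frac12P[\beta(\chi,\delta\dot\chi)]$ is a total derivative. The action is thus stationary on the classical histories, with no surface term left over.

\subsection{Canonical generators}

From now on we work on the constraint surface, so that generators are given by their surface terms, as in \cite{Simplify}. By \eqref{crit}, a transformation of $z$ with time-dependent parameters $(Y,f,\epsilon_0)$ gives
\begin{equation}\label{dK0}
\delta K_0\doteq M^0_{\dot Y}+P[\dot f]+Q[\dot\epsilon_0]\,.
\end{equation}
This applies in particular when the parameters depend on time through $\chi$.

\subsubsection*{Supertranslations and Lorentz transformations}

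A supertranslation acts on $z$, with $\delta\chi=0$. It leaves $B$ invariant, so its generator is still $P[f]$.

A Lorentz transformation acts on $z$, with $\delta\chi=\cL_Y\chi$. By \eqref{alg0}, \eqref{betacov} and \eqref{key}, all the terms of $\delta B$ that do not contain $\dot Y$ cancel. The remaining ones give the generator
\begin{equation}\label{M}
M_Y=M^0_Y+Q[\cL_Y\chi]-\tfrac12P[\beta(\chi,\cL_Y\chi)]\,.
\end{equation}

\subsubsection*{Angle-dependent supersymmetries}

For an arbitrary even $\epsilon$, we take
\begin{equation}\label{susy}
\delta_\epsilon\chi=\epsilon\,,\qquad\delta_\epsilon z=\text{supertranslation with }f=\tfrac12\beta(\epsilon,\chi)\,.
\end{equation}
From \eqref{Ssugra} and \eqref{dK0},
\begin{align}
\delta_\epsilon K&\doteq\tfrac12P[\beta(\dot\epsilon,\chi)+\beta(\epsilon,\dot\chi)]+Q[\dot\epsilon]-\tfrac12P[\beta(\epsilon,\dot\chi)+\beta(\chi,\dot\epsilon)]\nonumber\\
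&=Q[\dot\epsilon]+P[\beta(\dot\epsilon,\chi)]\,.
\end{align}
The transformation is therefore canonical, with generator
\begin{equation}\label{G}
G_\epsilon=Q[\epsilon]+P[\beta(\epsilon,\chi)]\,.
\end{equation}

\subsubsection*{The zero mode of $\chi$}

For constant parameter, \eqref{susy} has to agree with ordinary supersymmetry. To check this, keep $\chi$ fixed and act on $z$ with the supersymmetry $\epsilon_0$ and the supertranslation $\beta(\epsilon_0,\chi)$. The second relation in \eqref{key} gives $\delta B=P[\beta(\dot\chi,\epsilon_0)]$, and so
\begin{equation}
\delta K\doteq Q[\dot\epsilon_0]+P[\beta(\dot\epsilon_0,\chi)+\beta(\epsilon_0,\dot\chi)]+P[\beta(\dot\chi,\epsilon_0)]=G_{\dot\epsilon_0}\,.
\end{equation}
This transformation has the same generator as \eqref{susy} with $\epsilon=\epsilon_0$. Their difference is a null vector of $\Omega$ that shifts $\chi$ by a constant. The mean of $\chi$ is thus pure gauge, as announced. Adding a multiple of this null vector to each symmetry keeps the mean at zero and does not alter the generators.

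\subsubsection*{Action on the supergravity fields}

All these transformations act on $Z$ as gauge transformations. The variation of \eqref{dress} has two parts: $\delta U_\chi\,U_\chi^{-1}$, and the transformation of $z$ conjugated by $U_\chi$. Each is a gauge transformation plus its iterated commutators with the supersymmetry $\hat\chi$.

In the gauge algebra of supergravity \cite{Teitelboim}, two supersymmetries of order one commute into a diffeomorphism of order one. All other parameters produced from transformations of order one contain a derivative, a connection, a momentum or a gravitino, and are $\cO(r^{-1})$. So $G_\epsilon$ generates a local supersymmetry with parameter $\epsilon(\bn)+\cO(r^{-1})$. It is accompanied by a field-dependent diffeomorphism of order one and a decaying frame rotation, both of which vanish with $\chi$. A compensating diffeomorphism of this order also occurs in \cite{SQRT}.

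\subsection{Asymptotic symmetry algebra}

The transformation \eqref{susy} leaves $Q$ and $P$ invariant. Hence $\delta_{\epsilon'}G_\epsilon=P[\beta(\epsilon,\epsilon')]$ and $\delta_\epsilon P[f]=0$. For a Lorentz transformation, \eqref{betacov} gives
\begin{equation}
\delta_YG_\epsilon=-Q[\cL_Y\epsilon]+P\big[\beta(\epsilon,\cL_Y\chi)-\cL_Y\beta(\epsilon,\chi)\big]=-G_{\cL_Y\epsilon}\,,
\end{equation}
and in the same way
\begin{equation}
\delta_{Y'}M_Y=M^0_{[Y,Y']}+Q\big[[\cL_Y,\cL_{Y'}]\chi\big]-\tfrac12P\big[\beta(\chi,[\cL_Y,\cL_{Y'}]\chi)\big]=M_{[Y,Y']}\,.
\end{equation}

This establishes our main result. \emph{With the boundary conditions \eqref{dress} and the action \eqref{Ssugra}, $N=1$ supergravity has canonical generators $M_Y$, $P[f]$ and $G_\epsilon$ whose only non-zero brackets are}
\begin{equation}\label{main}
\begin{aligned}
\{M_Y,M_{Y'}\}&=M_{[Y,Y']}\,,\qquad&\{M_Y,P[f]\}&=P[\cL_Yf]\,,\\
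\{M_Y,G_\epsilon\}&=G_{\cL_Y\epsilon}\,,&\{G_\epsilon,G_{\epsilon'}\}&=P[\beta(\epsilon,\epsilon')]\,.
\end{aligned}
\end{equation}
\emph{Under the bijections \eqref{tau} and \eqref{e}, this is the linear super-BMS algebra \eqref{sbms}.}

None of the fermionic generators is trivial. On the Schwarzschild solution, $P[f]$ is the mass times the mean of $T$, which equals the mean of $\tau$ by \eqref{cone}. The last bracket in \eqref{main} is then a non-zero multiple of $\oint e^Te'$, and this form is non-degenerate.

\subsection{Including the second family}\label{sec:twofold}

We now drop (a) and (b), so that $z$ ranges over the whole phase space of \cite{HMN}. We define $w=-\frac12\gamma_r\gamma^{rm}\bar\mu_m$ as in \eqref{w}, and set $Q[\epsilon]=2i\langle\epsilon,w\rangle$ for even $\epsilon$. Only the odd part of $w$ enters. The first and last relations in \eqref{key} hold as they stand.

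The other two hold if the odd part of $w$ transforms as $\delta w=\cL_Yw+\frac12\ds\Phi\,\epsilon_0$. They are already true for constant $\epsilon$, by \eqref{alg0}. The actual variation thus differs from the required one by an odd spinor whose pairing with all constants vanishes. As in Subsection \ref{sec:second}, this difference is cancelled by a field-dependent supersymmetry of order $1/r$. Such a transformation is proper for $K_0$ and leaves $P$ invariant, so \eqref{dK0} is unaffected. With these compensating terms \eqref{key} holds, and the derivation of \eqref{main} is unchanged.

The supersymmetries with parameter $\bar\varepsilon(\bn)/r$, with $\bar\varepsilon$ even and non-constant, are now improper. Their generators are the $R_\zeta$ of \eqref{R}. Varying $R_\zeta$ and using \eqref{inv}, one finds that the only additional non-zero brackets are
\begin{equation}\label{ext}
\{M_Y,R_\zeta\}=R_{\cL_Y\zeta}\,,\qquad\{G_\epsilon,R_\zeta\}=2i\langle\epsilon,\zeta\rangle\,.
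\end{equation}
Like the algebra of \cite{SQRT}, the superalgebra \eqref{main}, \eqref{ext} has two fermionic families, a central charge and square roots of the supertranslations. It has no nonlinear terms.

\section{Conclusions}\label{sec:concl}

The gravitino carries a gauge-invariant conserved spinor $\lambda$ on the sphere at spatial infinity, and supersymmetry maps it to the supermomentum potential according to \eqref{susylambda}. This makes it possible to realize the linear super-BMS algebra canonically in supergravity, using only the fields of the theory. For the free field, the same spinor gives antipodally matched charges at past and future null infinity.

The analysis has some limits. The matching \eqref{match} is proved for the free field only, since the interacting case requires control of the nonlinear evolution up to null infinity. The supergravity generators were obtained on the constraint surface. Finally, we have shown that a suitable surface term exists, not that it is unique. In the version based on $\lambda$, the bracket $\beta(\epsilon,\epsilon_0)$ is dictated by the dynamics. Any antisymmetric, Lorentz covariant extension of it to two angle-dependent arguments could be used in \eqref{Ssugra}. We took the pointwise product on the celestial sphere.

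\appendix

\section{Notations and conventions}\label{app:conv}

The signature is $(-+++)$ and $16\pi G=1$. Indices $a,b$ are spacetime indices, $i,j,k,m$ are spatial, and $A$ is tangent to the sphere. Components are Cartesian, $\bn=\bx/r$, and parity refers to $\bn\to-\bn$ or $x^a\to-x^a$. The symbol $\oint$ denotes the integral over the unit sphere. Functions on the sphere are smooth, and asymptotic expansions may be differentiated term by term. A dot is the time derivative along a phase space history. It should not be confused with $\partial_0$ acting on an auxiliary homogeneous solution.

Spinors are real and anticommuting. As in \cite{RS}, the $\gamma$-matrices are real, $\gamma_0=-\gamma^0$ is antisymmetric and the $\gamma_i$ are symmetric. Thus $\gamma_0\gamma_a$ is symmetric and $\gamma^{jk}$ is antisymmetric. We write $\xs=x^a\gamma_a$, $\ks=k^i\gamma_i$, $\gamma_r=n^i\gamma_i$ and $\gamma^{rm}=n_k\gamma^{km}$.

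The free constraint can be written as
\begin{equation}\label{constraint}
\cS=\gamma_1\gamma_2\gamma_3\,(\gamma_1F_{23}+\gamma_2F_{31}+\gamma_3F_{12})\,.
\end{equation}
The free field equations are equivalent to $\gamma^aF_{ab}=0$. Contracting the Bianchi identity with a $\gamma$-matrix gives $\ds F_{ab}=0$, and a further contraction gives $\partial^aF_{ab}=0$. Altogether,
\begin{equation}\label{Feq}
\gamma^aF_{ab}=0\,,\qquad\ds F_{ab}=0\,,\qquad\partial^aF_{ab}=0\,,\qquad\Box F_{ab}=0\,.
\end{equation}

The operator $D=\gamma^{jk}x_j\partial_k$ is a combination of rotation generators with constant matrix coefficients. It preserves parity, and its image has zero mean. It obeys the standard spin-orbit identity $D(1-D)=\Delta_{S^2}$. Its inverse on spinors of zero mean is therefore $(1-D)\Delta_{S^2}^{-1}$.

\section{Two applications of Kirchhoff's formula}\label{app:K}

The solution of the wave equation with data $(\phi_0,\phi_1)$ is
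\begin{equation}\label{Kirch}
\phi(t,\bx)=\frac1{4\pi}\oint d^2\nu\,\big[\phi_0+t\,\boldsymbol\nu\cdot\nabla\phi_0+t\,\phi_1\big](\bx+t\boldsymbol\nu)\,.
\end{equation}
For $|t|<r$, the distance $\varrho=|\bx+t\boldsymbol\nu|$ ranges from $r-|t|$ to $r+|t|$. An interval $d\varrho$ corresponds to the solid angle $2\pi\varrho\,d\varrho/(r|t|)$.

\subsection*{Values on the light cone}

For homogeneous data of degree zero or one, the integrand of \eqref{Kirch} is $\cO(1/\varrho)$ at worst as $\varrho\to0$. The region $\varrho<\delta$ then contributes $\cO(\delta)$, uniformly near any point of the cone other than the vertex. The solution thus extends continuously to the cone.

At $x=q$, write $\bk+\boldsymbol\nu=2c\,\bn$ with $c=\bk\cdot\bn>0$. Then $d^2\nu=4c\,d^2n$ and $\boldsymbol\nu\cdot\bn=c$. For $\phi_0=rW$ and $\phi_1=-T$, with gradients now taken on the unit sphere,
\begin{equation}
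\phi(q)=\frac1\pi\int_{c>0}d^2n\;c\,\big[3cW-\nabla c\cdot\nabla W-T\big]\,.
\end{equation}
Integrating the middle term by parts with $\Delta_{S^2}c^2=2-6c^2$ gives $\frac1\pi\int_{c>0}d^2n\,(W-cT)$. This is \eqref{cone}.

By the Funk-Hecke formula, the maps $W\mapsto HW$ and $T\mapsto\frac1\pi\int_{c>0}d^2n\,cT$ multiply a spherical harmonic of degree $\ell$ by
\begin{align}
2\int_0^1P_\ell(c)\,dc&=\frac{2P_\ell'(0)}{\ell(\ell+1)}&&(\ell\text{ odd})\,,\\
2\int_0^1cP_\ell(c)\,dc&=-\frac{2P_\ell(0)}{(\ell-1)(\ell+2)}&&(\ell\text{ even})\,,
\end{align}
respectively. These numbers never vanish, and they decay as $\ell^{-3/2}$ and $\ell^{-5/2}$. The two maps are therefore bijections on smooth odd and on smooth even functions. This proves the statements made about $H$ and \eqref{tau}.

\subsection*{Subleading data}

Suppose that $|\phi_0|\leq C\varrho^{-2}$ and $|\nabla\phi_0|+|\phi_1|\leq C\varrho^{-3}$ for $\varrho\geq1$. Take $|t|=r-|u|$ with $|u|\geq1$, so that only $\varrho\geq|u|$ enters \eqref{Kirch}. The first term contributes $\cO(r^{-1}\log r)$ to $r\phi$. For $R\geq|u|$, the contribution of the region $\varrho\geq R$ to the other two terms of $r\phi$ is bounded by
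\begin{equation}
\frac C2\int_R^\infty\frac{d\varrho}{\varrho^2}=\frac C{2R}\,,
\end{equation}
uniformly in $r$. The contribution of $\varrho\leq R$ converges as $r\to\infty$ in a fixed direction, because the sphere of integration tends to a plane and $r|t|\,d^2\nu$ tends to its area element. Hence $\lim r\phi$ exists, and taking $R=|u|$ bounds it by $C/(2|u|)$.

\begin{thebibliography}{99}

\bibitem{BMS} H.~Bondi, M.~G.~J.~van der Burg and A.~W.~K.~Metzner, Proc. Roy. Soc. Lond. A {\bf 269} (1962) 21; R.~Sachs, Phys. Rev. {\bf 128} (1962) 2851.

\bibitem{Strominger} A.~Strominger, ``Lectures on the infrared structure of gravity and gauge theory,'' arXiv:1703.05448.

\bibitem{Troessaert} C.~Troessaert, ``The BMS4 algebra at spatial infinity,'' Class. Quant. Grav. {\bf 35} (2018) 074003, arXiv:1704.06223.

\bibitem{HT1} M.~Henneaux and C.~Troessaert, ``BMS group at spatial infinity: the Hamiltonian (ADM) approach,'' JHEP {\bf 03} (2018) 147, arXiv:1801.03718.

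\bibitem{HT2} M.~Henneaux and C.~Troessaert, ``Hamiltonian structure and asymptotic symmetries of the Einstein-Maxwell system at spatial infinity,'' JHEP {\bf 07} (2018) 171, arXiv:1805.11288; ``The asymptotic structure of gravity at spatial infinity in four spacetime dimensions,'' arXiv:1904.04495.

\bibitem{AGS} M.~A.~Awada, G.~W.~Gibbons and W.~T.~Shaw, ``Conformal supergravity, twistors and the super BMS group,'' Annals Phys. {\bf 171} (1986) 52.

\bibitem{Lysov} V.~Lysov, ``Asymptotic fermionic symmetry from soft gravitino theorem,'' arXiv:1512.03015.

\bibitem{AS} S.~G.~Avery and B.~U.~W.~Schwab, ``Residual local supersymmetry and the soft gravitino,'' Phys. Rev. Lett. {\bf 116} (2016) 171601, arXiv:1512.02657.

\bibitem{FSTZ} A.~Fotopoulos, S.~Stieberger, T.~R.~Taylor and B.~Zhu, ``Extended super BMS algebra of celestial CFT,'' JHEP {\bf 09} (2020) 198, arXiv:2007.03785.

\bibitem{Prabhu2} K.~Prabhu, ``A novel supersymmetric extension of BMS symmetries at null infinity,'' arXiv:2112.07186.

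\bibitem{HMN} M.~Henneaux, J.~Matulich and T.~Neogi, ``Asymptotic realization of the super-BMS algebra at spatial infinity,'' Phys. Rev. D {\bf 101} (2020) 126016, arXiv:2004.07299.

\bibitem{RS} O.~Fuentealba, M.~Henneaux, S.~Majumdar, J.~Matulich and T.~Neogi, ``Asymptotic structure of the Rarita-Schwinger theory in four spacetime dimensions at spatial infinity,'' JHEP {\bf 02} (2021) 031, arXiv:2011.04669.

\bibitem{SQRT} O.~Fuentealba, M.~Henneaux, S.~Majumdar, J.~Matulich and T.~Neogi, ``Local supersymmetry and the square roots of Bondi-Metzner-Sachs supertranslations,'' arXiv:2108.07825.

\bibitem{Simplify} O.~Fuentealba and M.~Henneaux, ``Simplifying (super-)BMS algebras,'' arXiv:2309.07600.

\bibitem{AH} A.~Ashtekar and R.~O.~Hansen, ``A unified treatment of null and spatial infinity in general relativity. I,'' J. Math. Phys. {\bf 19} (1978) 1542.

\bibitem{BS} R.~Beig and B.~G.~Schmidt, ``Einstein's equations near spatial infinity,'' Commun. Math. Phys. {\bf 87} (1982) 65.

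\bibitem{Herdegen} A.~Herdegen, ``Long-range effects in asymptotic fields and angular momentum of classical field electrodynamics,'' J. Math. Phys. {\bf 36} (1995) 4044.

\bibitem{Prabhu1} K.~Prabhu, ``Conservation of asymptotic charges from past to future null infinity: Maxwell fields,'' arXiv:1808.07863.

\bibitem{MVK} M.~Magdy and J.~A.~Valiente Kroon, ``Asymptotic charges for spin-1 and spin-2 fields at the critical sets of null infinity,'' arXiv:2112.03890.

\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, Vol.~2, Cambridge University Press (1986).

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, ``Hamiltonian group actions and dynamical systems of Calogero type,'' Commun. Pure Appl. Math. {\bf 31} (1978) 481.

\bibitem{Teitelboim} C.~Teitelboim, ``Supergravity and square roots of constraints,'' Phys. Rev. Lett. {\bf 38} (1977) 1106.

\end{thebibliography}

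\end{document}
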